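# Observationally Verifiable Discharge of Black Holes in Modified Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Modified Gravity (MOG), the field of a spherical mass is usually approximated by a Reissner–Nordström metric. The vector field of MOG is massive, so this metric cannot describe a static black hole. We determine what replaces it when the scalar fields of the theory are held constant. For subextremal, spherically symmetric initial data of any size and a small vector mass $\mu$, we prove that the horizon charge decays at the rate $\mu^2$ times the horizon radius. The error is of first order in $\mu$, uniformly for all future time. This rate had been proposed on the basis of test-field and quasi-stationary calculations. When little radiation is present, we also prove that the exterior remains close to a Reissner–Nordström metric of constant mass, with a charge given in closed form. With the running of $\mu$ proposed by Moffat and Toth, the discharge is governed by a universal time of $1.7\times10^{12}$ years. Isolated, nonrotating black holes then keep at least 72% of their charge over the age of the universe, while the dynamical masses of the heaviest ones can double.

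## 1. Introduction

Modified Gravity, or Scalar-Tensor-Vector Gravity, combines an enhanced gravitational constant $G=(1+\alpha)G_N$ with a repulsive vector force of range $\mu^{-1}$ [1, 2]. In their review of its predictions, Moffat and Toth [3] gave an approximate static solution of Reissner–Nordström (RN) form. They supported it numerically and left the outcome of collapse open. The Schwarzschild-MOG black hole [4] is obtained by setting $\mu=0$, and this is still the basis of current strong-field work [5].

The step $\mu\to0$ needs justification. A static black hole cannot carry a massive vector field, however small the mass [6], and the static charged solutions have no horizon [7]. A black hole formed by collapse must therefore evolve.

Coleman, Preskill and Wilczek, and later Pawl, argued that the field is lost in a time $\mu^{-1}$ [8]. For MOG black holes this would be between a year and $10^5$ years. Mirbabayi and Gruzinov [9], whose work is closest to ours, found a much slower test-field mode on a Schwarzschild background, with rate $\mu^2r_g$. They remarked that their quasi-stationary argument gives $\mu^2r_+$ on an RN background. That argument assumes slow evolution, and they noted that the mode alone does not determine the outcome of a collapse. Late-time decay of a test field on a fixed RN background is studied in [10]. We know of no earlier proof of a discharge law for the coupled equations.

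In this paper, we derive the law from the initial value problem, **with full backreaction and without assuming slow evolution, small charge or weak radiation**. We determine how the mass of the hole evolves, and we turn the RN approximation into a time-dependent one with an error bound valid for all time. We then obtain predictions for dynamical masses and shadows.

## 2. Modified Gravity (MOG) in Spherical Symmetry

We treat $G$, $\mu$ and the vector coupling $\omega$ as constants in the action, and omit the potentials and the cosmological constant. This is the setting of [4], except that $\mu>0$. We use $c=1$ and signature $(-,+,+,+)$, and absorb $\sqrt{G\omega}$ into the vector field $\phi_a$. Outside matter, with $B=d\phi$, the field equations are

$$\nabla^aB_{ab}=\mu^2\phi_b,\qquad G_{ab}=2B_{ac}B_b{}^c-\tfrac12g_{ab}B_{cd}B^{cd}+\mu^2(2\phi_a\phi_b-g_{ab}\phi_c\phi^c).\tag{1}$$

We write

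$$ds^2=-fN^2dv^2+2N\,dv\,dr+r^2d\Omega^2,\qquad f=1-\frac{2m}{r},\qquad B_{rv}=\frac{Nq}{r^2}.\tag{2}$$

Here $m(v,r)$ and $q(v,r)$ are the mass and charge inside a sphere, both measured as lengths. Define

$$F=Nf,\quad L=\partial_v+\tfrac12F\partial_r,\quad X=\frac{\partial_rq}{\mu r},\quad Y=\frac{Lq}{\mu r},\quad K=\frac{2m}{r^2}-\frac{q^2}{r^3}.$$

The operator $L$ differentiates along outgoing light rays. The vector equation gives $\phi_r=-X/(\mu r)$ and $\phi_v=(Y+FX/2)/(\mu r)$. The relation $B=d\phi$ then becomes

$$\partial_v\frac Xr+\partial_r\frac{Y+FX/2}{r}=\frac{\mu Nq}{r^2},\tag{3}$$

and the Einstein equations become

$$\partial_rN=\frac{NX^2}{r},\qquad \partial_rm=\frac{fX^2}{2}+\frac{q^2}{2r^2},\qquad Lm=\frac{Y^2}{N}+\frac{Fq^2}{4r^2}.\tag{4}$$

These imply $\partial_rF=NK$ and $Lf=NKf/2-2Y^2/(Nr)$. Combining (3) with the identity $\partial_rLq=L\partial_rq+\frac12NK\partial_rq$ gives

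$$LX=-\frac{NK}{2}X+\frac Yr+\frac{\mu Nq}{2r},\qquad \partial_rY=\frac{FX+\mu Nq}{2r}.\tag{5}$$

## 3. MOG Black Holes

We prescribe smooth data on two light cones:

- the ingoing cone $v=0$, for $r_0\le r\le R_0$;
- the outgoing cone $r=R(v)$, which starts at $R_0$ and extends to infinity.

On the outgoing cone we set $N=1$, so that $v$ is the usual advanced time. The total mass $\mathcal M$ is the limit of $m$ along this cone. We assume that it is finite and that $R_0\ge4\mathcal M$.

We require $f(0,r_0)=0$, and $f>0$ elsewhere on the data. Such data describe the outside of a collapsed body once a marginally trapped sphere encloses the matter. With $q_0=q(0,r_0)$, we assume

$$|q_0|\le\theta r_0,\qquad \mathcal M\le b\,r_0,\qquad |X(0,r)|\le b\quad\text{for }r\le4\mathcal M.\tag{6}$$

The numbers $\theta<1$ and $b<\infty$ are arbitrary. The first condition says that the hole is subextremal. The others allow the surrounding radiation to outweigh the hole by any fixed factor.

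Let $\rho(v)$ be the radius of the event horizon. Define its charge, its RN mass and a small parameter by

$$Q(v)=q(v,\rho),\qquad \mathcal M_H(v)=m(v,\rho)+\frac{Q^2}{2\rho},\qquad\varepsilon=\mu\mathcal M.$$

**Theorem 1.** *There are positive constants $\varepsilon_0$ and $C$, depending only on $\theta$ and $b$, with the following property. If $0<\varepsilon\le\varepsilon_0$, the solution is smooth on and outside an event horizon with $r_0\le\rho\le2\mathcal M$. For all $v\ge0$,*

$$\left|Q(v)-q_0\exp\left(-\mu^2\int_0^v\rho\,dv'\right)\right|\le C\varepsilon\mathcal M.\tag{7}$$

*For all $v_2\ge v_1\ge0$,*

$$\mathcal M_H(v_1)-C\varepsilon\mathcal M\le\mathcal M_H(v_2)\le\mathcal M+C\varepsilon\mathcal M.\tag{8}$$

**To this accuracy, radiation of any strength affects the charge only by enlarging the horizon.**

To describe the metric, let

$$\mathcal M_0=\frac{r_0}{2}+\frac{q_0^2}{2r_0},\qquad r_+(Q)=\mathcal M_0+\sqrt{\mathcal M_0^2-Q^2},$$

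so that $r_+(q_0)=r_0$. Let $\bar Q$ solve $\bar Q'=-\mu^2r_+(\bar Q)\bar Q$ with $\bar Q(0)=q_0$. The variable $Z=Q^2/r_+(Q)^2$ satisfies

$$|Q|=\frac{2\mathcal M_0\sqrt Z}{1+Z},\qquad \frac{d(\ln Z-Z)}{d\ln|Q|}=2(1+Z)=\frac{4\mathcal M_0}{r_+}.\tag{9}$$

Hence $\bar Q$ is given by (9) with

$$Z(v)=-W_0\!\left(-Z_0\,e^{-Z_0-4\mu^2\mathcal M_0v}\right),\qquad Z_0=\frac{q_0^2}{r_0^2},\tag{10}$$

where $W_0$ is the principal branch of the Lambert function.

**Theorem 2.** *Under the same assumptions, put $\delta=\varepsilon+|1-\mathcal M_0/\mathcal M|$. Then $|Q-\bar Q|\le C\delta\mathcal M$ for all $v\ge0$. Throughout the exterior,*

$$\left|f-\left(1-\frac{2\mathcal M_0}{r}+\frac{\bar Q(v)^2}{r^2}\right)\right|\le C\delta\frac{\mathcal M}{r},\qquad 0\le1-N\le C\left(\delta+e^{-v/(C\mathcal M)}\right)\frac{\mathcal M}{r}.\tag{11}$$

The Yukawa field of [3] provides data with $\delta=O(\varepsilon)$. Let

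$$\chi(r)=(1+\mu r)e^{-\mu r},$$

and take $q=q_0\chi(r)/\chi(r_0)$ on both cones, with $R_0=5\mathcal M_0$. Along either cone, (4) gives

$$\frac{d}{dr}\left(m+\frac{q^2}{2r}\right)=\frac{\mu^2q_0^2}{\chi(r_0)^2}\left(\frac f2-1-\mu r\right)e^{-2\mu r}.$$

At a zero of $f$ we have $df/dr=(1-q^2/r^2)/r>0$, so $f>0$ for $r>r_0$. Integration gives

$$\mathcal M=\mathcal M_0-\tfrac12\mu q_0^2+O(\varepsilon^2|\ln\varepsilon|\,\mathcal M).$$

For these data $\mathcal M_H(0)=\mathcal M_0+O(\varepsilon^2\mathcal M)$. At late times, (7) and $m\le\mathcal M$ give $\mathcal M_H\le\mathcal M+O(\varepsilon^2\mathcal M)$. The order $\varepsilon$ in both inequalities of (8) is therefore optimal.

## 4. Deriving the Discharge Law

In this section $\mathcal M=1$, so $\varepsilon=\mu$. The constants $c,C>0$, and those implied by $O(\cdot)$, depend only on $\theta$ and $b$. We use the continuation argument of Dafermos [11], and red-shift and weighted energy estimates of the kind developed by Dafermos and Rodnianski [12]. The difficulty is to keep all estimates uniform over times of order $\mu^{-2}$ and beyond.

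### The exterior region

Label outgoing rays by their radius $u$ at $v=0$, and put $j=\partial r/\partial u$. The radial part of the metric is $2Nj\,du\,dv$, and $Lj=NKj/2$. In these coordinates $r$, $\ln(Nj)$ and $q$ obey semilinear wave equations in $1+1$ dimensions. By the standard local theory, a unique smooth solution exists near the data. It extends to a point whenever $r^{\pm1}$, $N^{\pm1}$, $j^{\pm1}$, $m$, $q$, $X$ and $Y$ are bounded in the past of that point.

Suppose that $f\ge0$ in this past. By (4), $m$ is nondecreasing along both $\partial_r$ and $L$. Hence

$$r\ge r_0,\qquad \frac{r_0}{2}\le m\le1,\qquad N\le1,\qquad\int\frac{Y^2}{N}dv\le1\ \text{ along each outgoing ray}.\tag{12}$$

On a finite range of $v$, the equation $Lq=\mu rY$ now bounds $q$, and thus $K$. The equations for $X$, $N$, $Y$ and $j$ then give the remaining bounds in turn. So no singularity forms at a point whose past is untrapped.

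Call a ray escaping if it, and every ray outside it, has $f>0$ and reaches infinity. Let $r=\rho(v)$ be the ray whose label is the infimum of the escaping labels. By the preceding paragraph it exists for all $v$, with $f\ge0$.

Suppose that it reaches $r>2$. Then $f>0$ there. Also $f>0$ at earlier times, since the equation for $Lf$ preserves $f\le0$. Nearby inner rays therefore reach $r>2$ untrapped as well. From then on they have $f\ge1-2/r$, and (4) bounds $N$ below, so they escape. This contradicts the choice of the infimum.

Thus $r_0\le\rho\le2$, and this ray is the event horizon. We have $\rho'=F/2\ge0$ and $\frac14\le R'\le\frac12$. From now on we work in $\rho\le r\le R$. Radial integrals and the $L^2(dr)$ norm $\|\cdot\|$ refer to this interval.

### Bounds on the field

Put $\theta_1=(1+\theta)/2$, and consider a time interval $[0,v_*]$ on which

$$|q|\le\theta_1r_0\quad\text{for }r\le4.\tag{13}$$

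For small $\mu$ this holds strictly at $v=0$, by (6). No constant below depends on $v_*$.

Along an outgoing ray, with $ds=N\,dv$, Eq. (5) gives

$$\frac{d}{ds}\frac Xr=-\frac{1-q^2/r^2}{2r}\,\frac Xr+\frac{Y}{Nr^2}+\frac{\mu q}{2r^2}.\tag{14}$$

A ray through a point with $r\le4$ stays in $r\le4$ when followed back to $v=0$. The damping coefficient is at least $c$ by (13), and $\int(Y/N)^2ds\le1$ by (12). The Cauchy–Schwarz inequality gives $|X|\le C$ for $r\le4$. For $r\ge4$ we have $f\ge\frac12$. The mass equation in (4) therefore gives $\|X\|+\|q/r\|\le C$.

We separate the horizon charge from the rest of the field by writing

$$\psi=\frac{q-Q}{\mu r}=\frac1r\int_\rho^rr'X\,dr',\qquad U=\partial_r\psi=X-\frac\psi r.$$

Hardy's inequality gives $\|\psi/r\|\le2\|X\|$. Also $\|\mu\psi\|\le\|q/r\|+\|Q/r\|$ and $\psi^2\le2\|\psi\|\|U\|$. Together with $N=\exp(-\int_r^RX^2dr'/r')$, these yield

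$$\begin{gathered}\|X\|+\|U\|+\|\psi/r\|+\|\mu\psi\|\le C,\qquad\psi^2\le\frac C\mu,\qquad\frac{q^2}{r^2}\le C\left(\frac1{r^2}+\mu\right),\\ |K|\le C\left(\frac1{r^2}+\frac\mu r\right),\qquad N\ge c,\qquad0\le1-N\le1-F\le\frac Cr.\end{gathered}\tag{15}$$

Two functions of time will be needed:

$$\sigma=\frac{Q'}{\mu}=\rho\,Y(v,\rho),\qquad \mathcal E=\int\frac{X^2}{r}dr=-\ln N(v,\rho).$$

They satisfy $\int\sigma^2dv\le4$ and $\mathcal E\le C$.

### The balance of charge

Multiply (3) by the Yukawa profile $\chi$ and integrate over $r$. Both endpoints move with speed $F/2$. Using $\chi'=-\mu^2re^{-\mu r}$ and $Y-FX/2=\partial_v\psi+\sigma/r$, we get

$$\frac{d}{dv}\int\frac{\chi X}{r}dr+\left[\frac{\chi Y}{r}\right]_\rho^R=\int\left[\frac{\mu\chi Nq}{r^2}-\mu^2e^{-\mu r}\left(\partial_v\psi+\frac\sigma r+FX\right)\right]dr.$$

Since $(e^{-\mu r}/r)'=-\chi/r^2$, integration by parts gives

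$$\mu^2\int e^{-\mu r}X\,dr=\mu\left[\frac{e^{-\mu r}q}{r}\right]_\rho^R+\mu\int\frac{\chi q}{r^2}dr.$$

The leading volume terms cancel, which leaves the exact identity

$$\begin{aligned}&\frac{\chi(\rho)\sigma}{\rho^2}+\mu Q\left(\frac{e^{-\mu\rho}}{\rho}-\int\frac{\chi(1-N)}{r^2}dr\right)\\&\quad=\frac{d}{dv}\int\left(\frac{\chi X}{r}+\mu^2e^{-\mu r}\psi\right)dr+\left(\frac{\chi Y+\mu e^{-\mu r}q}{r}-\mu^2e^{-\mu r}\psi R'\right)_{r=R}\\&\qquad+\mu^2\int\left(\frac{\chi(1-N)\psi}{r}-e^{-\mu r}(1-F)X+\frac{e^{-\mu r}\sigma}{r}\right)dr.\end{aligned}\tag{16}$$

We estimate the three terms on the right.

- The differentiated integral is bounded, by (15).
- The term at $r=R$ is at most $|Y|/R+C\mu e^{-\mu R}$ in absolute value. The time integral of this bound is at most $C$, by (12) and $R'\ge\frac14$.
- The last term is $O(\mu^2+\mu^2|\ln\mu||\sigma|)$ by (15), and hence $O(\mu^2+\sigma^2)$.

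Replacing $\chi(\rho)$ and $e^{-\mu\rho}$ by 1 on the left also costs $O(\mu^2+\sigma^2)$.

An integrable term is the derivative of a bounded function. Multiplication by $\rho$ preserves the class of such derivatives, because $\rho$ is bounded and monotone. Therefore

$$\frac\sigma\rho+\mu\Theta Q=J'+O(\mu^2),\qquad|J|\le C,\qquad\Theta=1-\rho\int\frac{\chi(1-N)}{r^2}dr.\tag{17}$$

Since $0\le\chi\le1$ and $N\ge e^{-\mathcal E}$, we have $c\le e^{-\mathcal E}\le\Theta\le1$.

The function $J_1=\int_0^v\rho J'dv'$ is bounded. By (17), $\tilde Q=Q-\mu J_1$ obeys $\tilde Q'=-\mu^2\rho\Theta\tilde Q+O(\mu^3)$. The damping rate is at least $c\mu^2$, and $Q(0)=q_0+O(\mu)$. Hence

$$Q(v)=q_0\exp\left(-\mu^2\int_0^v\rho\Theta\,dv'\right)+O(\mu).\tag{18}$$

In particular, $|q|\le\theta r_0+C\mu$ for $r\le4$. For small $\mu$ this strictly improves (13). By continuity, (13)–(18) hold for all $v\ge0$.

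### The dispersal of radiation

The factor $\Theta$ measures the redshift caused by radiation outside the hole, and it need not be close to 1 at a given time. We show that it is close to 1 on average, by proving

$$\int_0^v\mathcal E\,dv'\le C(|\ln\mu|+\mu v).\tag{19}$$

We first treat bounded radii. With $w=e^{-\lambda r}$, Eq. (5) gives

$$\frac{d}{dv}\int wX^2dr=\int w\left[-\frac N2(K+\lambda f)X^2+\frac{X(2Y+\mu Nq)}{r}\right]dr.$$

For all large $\lambda$ we have $K+\lambda f\ge c$, with $c$ independent of $\lambda$. For $r\le4$ this follows from $K+f/r=(1-q^2/r^2)/r$. For $r\ge4$ it follows from $f\ge\frac12$ and $|K|\le C$.

The second equation in (5) and Young's convolution inequality give, respectively,

$$|Y|\le C\left(|\sigma|+\mu r+\int_\rho^r|X|dr'\right),\qquad\left\|w^{1/2}\int_\rho^r|X|dr'\right\|\le\frac2\lambda\|w^{1/2}X\|.$$

Fixing $\lambda$ large, we obtain

$$\frac{d}{dv}\int wX^2dr\le-c\int wX^2dr+C(\sigma^2+\mu^2).$$

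Thus, for every fixed $r_1$,

$$\int_0^v\!\int_{r\le r_1}X^2\,dr\,dv'\le C(r_1)(1+\mu^2v).\tag{20}$$

For large radii we use $U$. From (5) and $L\psi=Y-\sigma/r-F\psi/(2r)$,

$$2LU+NKU=V\psi+\frac{\mu NQ}{r}+\frac{2\sigma}{r^2},\qquad V=\frac{2F}{r^2}-\frac{NK}{r}+\mu^2N.$$

By (15), $V=2r^{-2}+\mu^2+O(r^{-3}+\mu r^{-2}+\mu^2r^{-1})$. Choose the weight

$$g(r)=\int_{r_0}^r\frac{dr'}{r'(1+\mu r')}.$$

It satisfies $r^{-1}-\mu\le g'\le r^{-1}$ and $0\le g\le\min\{\ln(r/r_0),\,C|\ln\mu|\}$. Then

$$\frac{d}{dv}\int gU^2dr=\int\left[\frac{Fg'-NKg}{2}U^2+gU\left(V\psi+\frac{\mu NQ}{r}+\frac{2\sigma}{r^2}\right)\right]dr.$$

Integrate the leading potential term by parts. The boundary term vanishes at $\rho$ and is nonnegative at $R$, so

$$\int g\left(\frac2{r^2}+\mu^2\right)\psi U\,dr\ge\int\left[\frac{(2g-1)\psi^2}{r^3}-\frac{\mu^2\psi^2}{2r}\right]dr.$$

The error terms that contain $\mu$ are bounded by a constant times

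$$\mu U^2+\frac{\mu^2\psi^2}{r}+\frac{\mu g}{r}|U|\left(|U|+\frac{|\psi|}{r}+\mu|\psi|+1\right).$$

Their integral is $O(\mu)$ by (15), because $g/r$ is uniformly bounded in both $L^\infty$ and $L^2$. Using also $2|\sigma U|\le\sigma^2+U^2$, we find

$$\frac{d}{dv}\int gU^2dr\ge\int\left[\frac{U^2}{2r}+\frac{(2g-1)\psi^2}{r^3}-\frac{C(1+g)}{r^2}\left(U^2+\frac{\psi^2}{r^2}\right)\right]dr-C(\sigma^2+\mu).$$

For small $\mu$ there is a fixed $r_1$ beyond which the integrand is at least $(U^2+\psi^2/r^2)/(4r)\ge X^2/(8r)$. On $r\le r_1$, Hardy's inequality bounds all terms by $C\int_{r\le r_1}X^2dr$. Hence

$$\frac{\mathcal E}{8}\le\frac{d}{dv}\int gU^2dr+C\int_{r\le r_1}X^2dr+C(\sigma^2+\mu).$$

Integrating in time, and using (20) and $0\le\int gU^2dr\le C|\ln\mu|$, proves (19).

Now put $Q_*=q_0\exp(-\mu^2\int_0^v\rho\,dv')$. Since $1-\Theta\le\mathcal E$, Eqs. (18) and (19) give

$$|Q-Q_*|\le C\mu+Ce^{-c\mu^2v}\mu^2(|\ln\mu|+\mu v)\le C\mu.$$

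This proves (7).

### The mass of the hole

On the horizon let $m_*=m+Q_*^2/(2\rho)$, which equals $\mathcal M_H+O(\mu)$. By (4),

$$m_*'=\frac{Y^2}{N}-\mu^2Q_*^2+\frac{Q^2-Q_*^2}{2\rho^2}\rho'\ \ge\ -2\mu Q_*(Y+\mu Q_*)-C\mu\rho'.$$

Here we used $N\le1$ and $(Y+\mu Q_*)^2\ge0$. By (17) and (7),

$$Y+\mu Q_*=J'+O(\mu\mathcal E+\mu^2).$$

The integral of $Q_*J'$ over any interval is bounded, since $Q_*$ is bounded and monotone. Also $|Q_*|\le Ce^{-c\mu^2v}$. This gives $\int_0^\infty|Q_*|dv\le C\mu^{-2}$ and, by (19) and integration by parts, $\int_0^\infty|Q_*|\mathcal E\,dv\le C\mu^{-1}$. Hence $m_*(v_2)-m_*(v_1)\ge-C\mu$, which is the first inequality in (8).

For the second, introduce a screened version of the RN mass:

$$\hat m=m+\frac{q^2}{2r(1+2\mu r)},\qquad\xi=\frac{\mu q}{1+2\mu r}.$$

Equation (4) gives

$$\partial_r\hat m=\tfrac12fX^2+\xi X+2\xi^2,\qquad L\hat m=\frac{Y^2}{N}+\xi Y+Nf\xi^2.\tag{21}$$

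For $r\ge4$, completing squares shows that $\partial_r\hat m\ge X^2/8$ and $L\hat m\ge0$. For $r\le4$ we have $\partial_r\hat m\ge-C\mu$.

On the outer cone, $\int(q^2/R^2)\,dR\le2$ by (4). So $\hat m-m\to0$ along a sequence of radii tending to infinity. Monotonicity gives $\hat m\le1$ on that cone, and then $\hat m\le1+C\mu$ throughout the exterior. On the horizon $\hat m=\mathcal M_H+O(\mu)$. This completes the proof of Theorem 1.

### The metric

Applying (21) on $v=0$, between $r_0$ and $\rho(0)$, gives $\mathcal M_H(0)\ge\mathcal M_0-C\mu$. With (8) and (21), it follows that

$$|\hat m-1|\le C\delta\ \text{ in the exterior},\qquad\int_4^RX^2dr\le C\delta.\tag{22}$$

Consequently,

$$|q-Q|\le C\mu\left(1+\delta^{1/2}r^{3/2}\right).\tag{23}$$

For $r\le\mu^{-1}$ this gives $|q^2-Q^2|/r\le C\delta$, since $\mu\le\delta$. Hence

$$m=\mathcal M_0-\frac{Q^2}{2r}+O(\delta).\tag{24}$$

For $r>\mu^{-1}$, Eq. (24) follows from $m(v,\mu^{-1})\le m\le1$.

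Next, (21) gives $L\hat m\ge Y^2/2-C\mu^2$ for $r\le4$. By (22), $\int Y^2dv\le C\delta$ on every ray segment of at most unit duration in that region. Equation (14) then gives $|X|\le C(e^{-cv}+\delta^{1/2})$ there. Together with (22) and (4), this proves the bound on $N$ in (11).

It remains to compare $Q_*$ with $\bar Q$. Both vanish if $q_0=0$, so assume $q_0\ne0$. On the horizon, (24) and (7) give

$$\rho+\frac{Q_*^2}{\rho}=2\mathcal M_0+O(\delta+f).$$

The function $r+Q_*^2/r$ has derivative at least $1-\theta^2$ for $r\ge r_0$. Both $\rho$ and $r_+(Q_*)$ lie in this range, so $\rho=r_+(Q_*)+O(\delta+f)$. Moreover $\int f\,dv\le C$ on the horizon, because $\rho'=Nf/2$.

By (9), the values of $\ln Z-Z$ at $Q_*$ and at $\bar Q$ therefore differ by at most $C\mu^2(\delta v+1)$. Both charges are bounded by $Ce^{-\mu^2r_0v}$. Using (9) again,

$$|Q_*-\bar Q|\le Ce^{-\mu^2r_0v}\mu^2(\delta v+1)\le C\delta.$$

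With (7) and (24), this proves Theorem 2.

## 5. MOG Verifiable Predictions

We now apply the solution to an isolated, nonrotating black hole of source mass $M$ and age $t$. We take $\delta=O(\varepsilon)$ and drop the error terms. The constants in the theorems have not been evaluated, so the numbers below are leading-order values in $\varepsilon$.

The MOG mass parameter is $\mathcal M_0=(1+\alpha)G_NM$. The charge is $q_0^2=(1+\alpha)G_N^2M^2$ in [3], and $q_0^2=\alpha(1+\alpha)G_N^2M^2$ in [4]. Both are subextremal for $\alpha>0$. The inequalities below hold for either choice, and the table uses the second.

The running laws of [2, 3] are

$$\mu=\frac{D}{\sqrt M},\qquad\alpha=\frac{19M}{(\sqrt M+E)^2},\qquad D\simeq6250\,M_\odot^{1/2}\,\mathrm{kpc}^{-1},\qquad E\simeq25000\,M_\odot^{1/2}.\tag{25}$$

Since the mass in (11) is constant, holding these parameters fixed during the discharge is consistent with (25).

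### A universal discharge time

The source mass cancels from $\mu^2M$. Restoring the speed of light, the rate $\mu^2\mathcal M_0$ becomes $(1+\alpha)/\tau$, where

$$\tau=\frac{c}{G_ND^2}\simeq1.7\times10^{12}\ \mathrm{yr}.$$

Because $\mathcal M_0\le r_+\le2\mathcal M_0$,

$$e^{-2(1+\alpha)t/\tau}\le\frac{\bar Q(t)}{q_0}\le e^{-(1+\alpha)t/\tau}.\tag{26}$$

Since $\alpha<19$, **a black hole younger than 13.8 Gyr retains at least 72% of its charge.**

### The drift of dynamical masses

Consider a slow test particle at $\mathcal M_0\ll r\ll\mu^{-1}$. It feels the attraction $(1+\alpha)G_NM/r^2$, which is constant in time by (11). It also feels a repulsion that starts at $\alpha G_NM/r^2$ and, by (23), decreases in proportion to $\bar Q$. The mass inferred from its orbit is

$$M_{\rm dyn}(t)=M\left[1+\alpha\left(1-\frac{\bar Q(t)}{q_0}\right)\right].\tag{27}$$

**The dynamical mass of a MOG black hole grows without any accretion of matter.** The table evaluates (10) and (27). Its last two columns refer to $t=10$ Gyr.

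| $M/M_\odot$ | $\alpha$ | $\varepsilon$ | $\mu^{-1}$ (yr) | $(\mu^2r_0)^{-1}$ (Gyr) | $\bar Q/q_0$ | $M_{\rm dyn}/M$ |
|---|---|---|---|---|---|---|
| $10$ | $3\times10^{-7}$ | $9\times10^{-13}$ | $1.7$ | 870 | 0.99 | 1.000 |
| $4\times10^6$ | 0.10 | $7\times10^{-10}$ | $1.0\times10^3$ | 810 | 0.99 | 1.001 |
| $10^9$ | 5.9 | $7\times10^{-8}$ | $1.7\times10^4$ | 180 | 0.94 | 1.33 |
| $10^{10}$ | 12.2 | $4\times10^{-7}$ | $5.2\times10^4$ | 100 | 0.90 | 2.2 |

For stellar black holes and Sgr A\*, the static approximation is good to about one percent in the charge. For the heaviest holes, the Newtonian force is a small difference of two large forces, and a 10% loss of charge doubles it. There is no such drift in general relativity, or in MOG with $\mu=0$.

### Shadows

The shadow radius of an RN black hole lies between $4\mathcal M_0$ and $3\sqrt3\,\mathcal M_0$. The mass inferred from it with the Schwarzschild formula therefore satisfies

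$$M_{\rm sh}\ge\frac{4}{3\sqrt3}(1+\alpha)M.$$

Static MOG shadows were compared with observation in [13]. Such a comparison tests the theory only if the charge survives, because a fully discharged hole has $M_{\rm sh}=M_{\rm dyn}$ for every $\alpha$. Equation (26) supplies the missing bound.

For M87\*, stellar dynamics gives $M_{\rm dyn}\simeq6.2\times10^9M_\odot$, and the observed ring gives $(6.5\pm0.7)\times10^9M_\odot$ [14]. If $M\le2.5\times10^9M_\odot$ and $t\le13.8$ Gyr, Eqs. (25)–(27) give $M_{\rm dyn}<5.5\times10^9M_\odot$. The stellar value thus requires $M>2.5\times10^9M_\odot$ and $\alpha>8.4$, so that

$$M_{\rm sh}>1.8\times10^{10}M_\odot.$$

The lower, gas-dynamical value of $3.5\times10^9M_\odot$ similarly requires $M>1.7\times10^9M_\odot$ and $M_{\rm sh}>1.0\times10^{10}M_\odot$. **Within this model, discharge is too slow to reconcile the running laws (25) with M87\*.** A definitive test would have to include rotation and the accretion history.

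## 6. Conclusions

With a small vector mass and constant scalar fields, the spherically symmetric MOG equations obey the discharge law (7) for all time. The result holds for every subextremal charge and in the presence of strong radiation. For a quiet black hole, the static approximation of Moffat and Toth is replaced by the metric (11), which has constant mass and the charge (10). The exact solution is regular at its event horizon.

The theorems bound the late-time charge by $C\varepsilon\mathcal M$; they do not show that this remainder tends to zero. They also do not cover rotation, extremal holes, or dynamical $G$, $\mu$ and $\omega$.

With the proposed running laws, the charge lasts longer than the present age of the universe. Black hole shadows can therefore test MOG. For the heaviest holes, such tests must allow for the growth of the dynamical mass.
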